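\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\pll}{polylog}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Embedded graph 3-coloring without flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bang, Dvo\v{r}\'ak, Heath and Lidick\'y gave a polynomial-time algorithm that decides whether an arbitrary
precoloring of a near-quadrangulation of a fixed orientable surface extends to a 3-coloring.
We give a short proof of their theorem, including its time bounds, that uses neither flows nor homology.
The same proof handles lists and non-orientable surfaces, and the resulting running time does not depend
on the number of precolored vertices.
\end{abstract}

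\section{Introduction}

Triangle-free graphs in the plane are 3-colorable~\cite{grotzsch}, but on other surfaces they need not be.
Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt6,dkt7} showed how to test their 3-colorability in linear time
on any fixed surface. The central case is that of \emph{near-quadrangulations}, in which the faces of length
other than four have bounded total length. Simpler algorithms for this case, based on nowhere-zero flows in
the dual graph, were found for plane graphs with one~\cite{dl} or two~\cite{dp} precolored faces.
Bang, Dvo\v{r}\'ak, Heath and Lidick\'y~\cite{bdhl} extended the flow method to all orientable surfaces,
all precolorings, and homomorphisms to all odd cycles.

Their result uses the following parameters. For an odd cycle $C$, let $I_C(\ell)$ be the set of multiples
of $|C|$ in $[-\ell,\ell]$ that have the same parity as $\ell$. For a graph $H$ with a 2-cell drawing, put
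$$q^\star_C(H)=\prod_f |I_C(|f|)|\qquad\text{and}\qquad b^\star_C(H)=1+\sum_f \max I_C(|f|),$$
where $f$ ranges over the faces and $|f|$ is the length of the facial walk. Both parameters are bounded on
near-quadrangulations, since $I_C(4)=\{0\}$. If some $I_C(|f|)$ is empty, then $H$ has an odd closed walk
shorter than $C$, and so no homomorphism to $C$. We exclude this trivial case throughout.

\begin{theorem}[{Bang, Dvo\v{r}\'ak, Heath and Lidick\'y~\cite[Theorems 4 and 5]{bdhl}}]\label{thm-bdhl}
Fix an orientable surface $\Sigma$ of Euler genus $g$ and an odd cycle $C$. For some function $\gamma$, the
following holds. Given a 2-cell drawing of a simple $n$-vertex graph $H$ in $\Sigma$, a set $S\subseteq V(H)$
and a map $\psi:S\to V(C)$, one can extend $\psi$ to a homomorphism from $H$ to $C$, or determine that this
is impossible, in time
$$O\Bigl(q^\star_C(H)b^\star_C(H)n+q^\star_C(H)\cdot
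\min\bigl(n^g(n^2+|S|^3),\ \gamma(|S|)n^2\pll n\bigr)\Bigr).$$
\end{theorem}

For a triangle $C$, this is 3-precoloring extension. Our aim is a short proof of Theorem~\ref{thm-bdhl},
and it takes no extra work to prove more. Given a list $L(v)\subseteq V(C)$ for each vertex $v$ of $H$, an
\emph{$L$-coloring} is a homomorphism from $H$ to $C$ that maps every vertex into its list.

\begin{theorem}\label{thm-main}
Fix a surface $\Sigma$ of Euler genus $g$, orientable or not, and an odd cycle $C$. Given a 2-cell drawing of
a simple $n$-vertex graph $H$ in $\Sigma$ and lists $L$, one can find an $L$-coloring of $H$, or determine
that there is none, in time
$$O\bigl(q^\star_C(H)\cdot\min(n^{g+2},\ n^2\pll n)\bigr).$$
\end{theorem}

Theorem~\ref{thm-bdhl} follows, with $\gamma=1$, by taking $L(v)=\{\psi(v)\}$ for $v\in S$ and $L(v)=V(C)$
otherwise. The first bound in Theorem~\ref{thm-main} uses only the Bellman--Ford algorithm. The second one also
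uses integer programming in fixed dimension, as does the corresponding bound in~\cite{bdhl}.
Substituting a faster shortest path algorithm~\cite{hjs} gives a further improvement.

\begin{corollary}\label{cor-fast}
The problem from Theorem~\ref{thm-main} can be solved in time $O(q^\star_C(H)\,n\pll n)$.
\end{corollary}

We keep the overall plan of~\cite{bdhl}, which draws on Chambers, Erickson and Nayyeri~\cite{cen}: guess a
number for each face, and then look for an integer point in a polytope, using shortest paths to test
membership. In~\cite{bdhl}, one first constructs a nowhere-zero flow and then corrects it by a circulation of
suitable homology. Each precolored vertex adds a dimension to the polytope, so large sets $S$ need a separate
algorithm. Two changes make these steps unnecessary.
\begin{itemize}
\item We label $C$ so that the two allowed differences along an edge are consecutive integers, rather than
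$\pm1$. An edge then imposes just two linear inequalities, with no parity or nowhere-zero condition.
This view is classical in the theory of (circular) coloring~\cite{minty,vince,gtz}, and the offsets that we
use to express it come from periodic scheduling~\cite{su}.
\item We encode the precoloring by arcs of the digraph in which shortest paths are computed.
The polytope then has only $g$ coordinates.
\end{itemize}

The closest other work is that of Xu, Liu, Ge and Han~\cite{xlgh}. The device behind the second change, which is
to round a height up into each residue class and recover it as a minimum, appears in~\cite[Theorem 12]{xlgh},
and our Lemma~\ref{lemma-paths} is a parity-free variant of their shortest path test. They find
list homomorphisms to cycles, even of minimum cost, in time $2^{O(\beta\log(\beta+2))}$ times a polynomial,
where $\beta$ is the codimension of the span of short even closed walks in the cycle
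space~\cite[Theorem 13]{xlgh}. If $t$ faces have length other than four, then $\beta\le g+t$, so their theorem
already implies that $L$-coloring near-quadrangulations of any fixed surface takes polynomial time. It does not
give the bounds of Theorem~\ref{thm-bdhl}: the polynomial is unspecified, and the dependence on $t$ is
superexponential even when faces have bounded length. Their argument tracks parities, computes an integer
kernel basis and solves mixed-integer programs, all of which we avoid.

Section~\ref{sec-prelim} describes colorings by heights and offsets. Section~\ref{sec-heights} finds the
heights once the offset is known, and Section~\ref{sec-poly} finds the offset and completes the proofs.
Section~\ref{sec-final} contains a few remarks.

\section{Preliminaries}\label{sec-prelim}

Let $\Sigma$, $C$, $H$ and $L$ be as in Theorem~\ref{thm-main}, where we may assume $n\ge2$. The graph $H$ is
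connected, and it has $O(n)$ edges and faces by Euler's formula. Implicit constants may depend on $\Sigma$ and $C$,
and arithmetic on $O(\log n)$-bit integers takes constant time.

\subsection*{Two spanning trees}

Each edge $\{u,v\}$ gives two \emph{darts} $uv$ and $vu$. The drawing is specified by its facial walks,
each written as a sequence of darts in either of its two directions.

We use the standard tree--cotree decomposition~\cite{eppstein}. Fix a spanning tree $T$ of $H$ with a root $r$,
and call the darts of $T$ that point away from $r$ \emph{outward}. The edges that separate a non-empty proper
set of faces from the other faces form a non-empty subgraph with even degrees, so they do not all lie in $T$.
Hence the dual graph has a spanning tree $T'$ that crosses no edge of $T$; we root it at a face $f_0$.
Writing $F$ for the set of faces, Euler's formula shows that exactly
$$|E(H)|-(n-1)-(|F|-1)=g$$
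edges neither belong to $T$ nor are crossed by $T'$. Choose one dart of each, and call these darts
$e_1,\ldots,e_g$. All of this takes time $O(n)$.

\subsection*{Heights and offsets}

Let $|C|=m=2k+1$, so that $k=1$ for 3-coloring. Label the vertices along $C$ by $0,k,2k,\ldots$ modulo $m$.
Since $k$ is coprime to $m$ and $-k\equiv k+1$, this identifies $V(C)$ with $\ZZ_m$ in such a way that two
colors are adjacent exactly when their difference is $k$ or $k+1$.

An \emph{offset} is a real function $w$ on the darts such that $w(uv)+w(vu)=1$ for every edge. For an integral
offset $w$, a \emph{$w$-height} is a function $h:V(H)\to\ZZ$ such that $h(v)\bmod m\in L(v)$ for every
vertex $v$, and
\begin{equation}\label{eq-two}
k\le h(v)-h(u)+m\,w(uv)\le k+1\qquad\text{for every dart $uv$.}
\end{equation}
The middle terms for $uv$ and $vu$ add up to $2k+1$, so the lower bound for a dart is the upper bound for
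its reverse. Thus \eqref{eq-two} is equivalent to
\begin{equation}\label{eq-one}
h(v)\le h(u)+k+1-m\,w(uv)\qquad\text{for every dart $uv$.}
\end{equation}

For a face $f$, let $w(f)$ be the sum of $w$ along the facial walk, and let
$$J(f)=\{i\in\ZZ: k|f|\le mi\le(k+1)|f|\}.$$
As $m$ is odd, $i\mapsto m(2i-|f|)$ is a bijection from $J(f)$ to $I_C(|f|)$.
Therefore the product $J=\prod_{f\in F}J(f)$ has exactly $q^\star_C(H)$ elements.

\begin{lemma}\label{lemma-lift}
If $h$ is a $w$-height, then $h\bmod m$ is an $L$-coloring. Conversely, if $H$ has an $L$-coloring, then a
$w$-height exists for some integral offset $w$ that vanishes on the outward darts, takes values in $[-n,n]$,
and satisfies $w(f)\in J(f)$ for every face $f$.
\end{lemma}
\begin{proof}
The first claim is immediate from \eqref{eq-two}. Given an $L$-coloring $\varphi$, choose integers
$h(v)\equiv\varphi(v)\pmod m$, starting at $r$ and proceeding along $T$, so that $h(v)-h(u)\in\{k,k+1\}$ for
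every outward dart $uv$. For any dart $uv$, the difference $h(v)-h(u)$ is congruent to $k$ or $k+1$, so a
unique integer $w(uv)$ satisfies \eqref{eq-two}. By this uniqueness, $w(vu)=1-w(uv)$ and $w$ vanishes on the
outward darts. The path between $u$ and $v$ in $T$ gives $|h(v)-h(u)|\le(k+1)(n-1)$, and thus
$|w(uv)|\le(k+1)n/m\le n$. Finally, when we sum \eqref{eq-two} along the walk bounding a face $f$, the values
of $h$ cancel and we obtain $w(f)\in J(f)$.
\end{proof}

\section{Heights with prescribed offset}\label{sec-heights}

Let $D$ be the digraph with vertex set $V(H)\times\ZZ_m$ and the following arcs, whose lengths are determined
by an offset $w$:
\begin{itemize}
\item for each dart $uv$ and each color $c$, an arc from $(u,c)$ to $(v,c+k+1)$ of length $k+1-m\,w(uv)$;
\item for each vertex $v$ and each color $c\notin L(v)$, an arc from $(v,c)$ to $(v,c-1)$ of length $-1$.
\end{itemize}
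We write $D_w$ for $D$ with these lengths. Moving along an edge of $H$ and back increases the second coordinate
by $2k+2\equiv1$, so $D$ is strongly connected. It has $O(n)$ vertices and arcs. Hence, using $O(n^2)$ additions
and comparisons, the Bellman--Ford algorithm finds either a directed cycle of negative length in $D_w$, or the
distances from $(r,0)$ to all vertices.

\begin{lemma}\label{lemma-paths}
For an integral offset $w$, a $w$-height exists if and only if $D_w$ has no negative cycle. In that case
$h(v)=\min_c d(v,c)$ is a $w$-height, where $d(v,c)$ is the distance from $(r,0)$ to $(v,c)$.
\end{lemma}
\begin{proof}
Both directions use the fact that the length of every arc is congruent modulo $m$ to the change in the
second coordinate.

Suppose that there is no negative cycle, and define $h$ as in the statement. Consider a vertex $u$, and choose
$c$ with $h(u)=d(u,c)$; then $h(u)\equiv c\pmod m$. We have $c\in L(u)$, since otherwise
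$d(u,c-1)\le h(u)-1$. Moreover, every dart $uv$ satisfies
$$h(v)\le d(v,c+k+1)\le h(u)+k+1-m\,w(uv),$$
which is \eqref{eq-one}.

Conversely, let $h$ be any $w$-height, and let $p(v,c)$ be the least integer in the residue class $c$ that is
at least $h(v)$. Consider an arc of length $\ell$ from $(u,c)$ to $(v,c')$. We claim that $p(u,c)+\ell\ge h(v)$.
For an arc of the first kind, this follows from \eqref{eq-one}. For an arc of the second kind, we have $u=v$
and $\ell=-1$, and $p(v,c)>h(v)$ because $c\notin L(v)$. As $p(u,c)+\ell$ lies in the class $c'$, the claim
gives $p(v,c')\le p(u,c)+\ell$. Summing these inequalities around a directed cycle shows that its length is
non-negative.
\end{proof}

\section{Polytopes of feasible offsets}\label{sec-poly}

Once its sums around the faces are fixed, the offset from Lemma~\ref{lemma-lift} is determined by $g$ numbers.
Below, we count constant terms among the coefficients of affine functions and inequalities.

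\begin{lemma}\label{lemma-param}
For every $j\in J$ and $a\in\mathbb{R}^g$, there is a unique offset $w=w_{j,a}$ that vanishes on the outward
darts and satisfies $w(e_i)=a_i$ for $1\le i\le g$ and $w(f)=j_f$ for every face $f\ne f_0$.
For fixed $j$, its value on each dart is an affine function of $a$ with integer coefficients of absolute value
$O(n)$, and all these functions can be computed in total time $O(n)$.
\end{lemma}
\begin{proof}
On the edges not crossed by $T'$, the offset is prescribed, with coefficients in $\{-1,0,1\}$. For a face
$f\ne f_0$, let $e_f$ be the edge of $H$ that $T'$ crosses between $f$ and its parent. Of the edges crossed by
$T'$, the walk bounding $f$ uses only $e_f$ and the edges $e_{f'}$ for the children $f'$ of $f$. It uses each of
them exactly once, since each lies between two distinct faces. Hence we can process the faces from the leaves of
$T'$ towards the root, solving the equation $w(f)=j_f$ for a dart of $e_f$ by $|f|-1$ subtractions.

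Let $M_f$ be the largest absolute value of a coefficient on the two darts of $e_f$. Since $0\le j_f\le|f|$, we
have $M_f\le 3|f|+\sum_{f'}M_{f'}$, where the sum is over the children of $f$. By induction, $M_f$ is at most
three times the total length of the faces in the subtree rooted at $f$, and so $M_f\le 6|E(H)|$.
\end{proof}

A \emph{separation oracle} for a system of linear inequalities takes a rational point and either confirms that
it is a solution, or returns an inequality of the system that it violates. We need the oracle form of Lenstra's
theorem~\cite{lenstra}; see~\cite[Section 6.7]{gls} or~\cite[Algorithm 7.2]{dadush}.

\begin{theorem}[Integer programming in fixed dimension]\label{thm-ip}
Fix $g$. Let $\PP\subseteq[-N,N]^g$ be the solution set of a system of linear inequalities with integer
coefficients in $[-N,N]$. Given $N$ and a separation oracle for the system, one can find an integer point of
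$\PP$, or determine that there is none, using time $\pll N$ and $\pll N$ oracle calls on points with
$\pll N$ bits.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For $j\in J$, let
$$\PP_j=\bigl\{a\in[-n,n]^g:\ \text{$D_{w_{j,a}}$ has no negative cycle}\bigr\}.$$
If $a$ is an integer point of $\PP_j$, then $w_{j,a}$ is integral, and Lemmas~\ref{lemma-paths}
and~\ref{lemma-lift} produce an $L$-coloring in time $O(n^2)$. Conversely, if $H$ has an $L$-coloring, then the
offset $w$ from Lemma~\ref{lemma-lift} equals $w_{j,a}$ for $j_f=w(f)$ and $a_i=w(e_i)$, and $a$ is an integer
point of $\PP_j$ by Lemma~\ref{lemma-paths}. It therefore suffices to search each of the $q^\star_C(H)$ sets
$\PP_j$ for an integer point.

One way is to run the Bellman--Ford algorithm for each of the $(2n+1)^g$ candidates.
This takes time $O(n^{g+2})$.

Alternatively, note that a directed cycle of $D$ has at most $mn$ arcs. By Lemma~\ref{lemma-param}, its length
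is an affine function of $a$ with integer coefficients of absolute value $O(n^2)$. The set $\PP_j$ is defined
by the non-negativity of these functions, together with $-n\le a_i\le n$ for each $i$. Given a rational point $a$,
we check the latter inequalities directly, and then run the Bellman--Ford algorithm on $D_{w_{j,a}}$ with
denominators cleared. If it finds a negative cycle, then adding up the affine functions on its arcs gives a
violated inequality; otherwise $a\in\PP_j$. This is a separation oracle that takes time $O(n^2\pll n)$ on points
with $\pll n$ bits. So Theorem~\ref{thm-ip}, with $N=O(n^2)$, completes the search in time $O(n^2\pll n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-fast}]
In a digraph with $O(n)$ vertices and arcs and with integer lengths in $[-W,W]$, the deterministic algorithm of
Haeupler, Jiang and Saranurak~\cite[Theorem 1.1]{hjs} finds a negative cycle or all distances from a given vertex
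in time $O(n\log^8n\log(nW))$. Use it in place of the Bellman--Ford algorithm, both in the separation oracle and
to compute the final height. In every call, $\log W\le\pll n$. The remaining work for each $j\in J$ takes
time $O(n\pll n)$.
\end{proof}

\section{Concluding remarks}\label{sec-final}

The extension of Theorem~\ref{thm-bdhl} to non-orientable surfaces is raised at the end of~\cite{bdhl}, where
torsion in homology is identified as the obstacle. It does not arise here because we never compare the
directions of two facial walks. In particular, we do not have to impose an equation at the root face $f_0$:
by Lemma~\ref{lemma-lift}, a height for any integral offset gives a valid coloring.

The paper~\cite{bdhl} also derives sufficient conditions for 3-colorability in terms of edgewidth.
These rest on separate estimates of the widths of its polytopes, which play no part in
Theorem~\ref{thm-bdhl} and which we have not revisited.

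\end{document}
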